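# The ball walk mixes rapidly from a single point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^n$ be a convex body of diameter $D$. We prove that the ball walk, started at any point at distance $r$ from the boundary and run with a suitable fixed step size, is $\varepsilon$-close to uniform after $\widetilde O(n^2D^2/(r^2\varepsilon^2))$ steps. All steps are counted, including rejected ones. Earlier polynomial bounds either assumed a warm start or did not count rejections. The proof adapts the homogenization argument of Neal, Roberts and Yuen for Metropolis chains with discontinuous targets.

## 1. The problem and the results

Let $B$ be the unit ball of $\mathbb R^n$, $n\ge2$, and let $\pi$ be uniform on $K$. From $x\in K$, the *ball walk* $P$ proposes a uniform point of $x+\delta B$. It moves there if the point lies in $K$, and otherwise stays at $x$. Its chain of accepted moves is the *speedy walk* $Q$.

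Near a corner the acceptance probability can be exponentially small, so the ball walk does not mix rapidly from every start. Does it mix rapidly from one good point, such as the centroid? I recall this question from Vempala; see [LV03, V05] for background. The difficulty is that the walk begins exponentially far from equilibrium. The small volume of the traps therefore does not show that it avoids them.

### Previous results

* **Warm starts.** With $\delta\approx r/\sqrt n$, the ball walk samples in $\widetilde O(n^2D^2/r^2)$ steps if the initial density is at most $M=O(1)$ times uniform [LS93, KLS97]. Polynomial dependence on $M$ is unavoidable for general starts [NRS22, KV26]. One step from a point gives $M$ exponential in $n$.
* **Ignoring rejections.** The speedy walk mixes from any point in $\widetilde O(nD^2/\delta^2)$ steps [KLM06]. Lee and Vempala improved this for isotropic bodies [LV18]. These results do not bound the number of proposals, as [KV25] emphasizes.
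* **Other algorithms.** Hit-and-run mixes from an interior point in $\widetilde O(n^3D^2/r^2)$ steps [LV06]. The recent spectral gap bound [KV26] replaces $D^2$ by the Poincaré constant. Annealing avoids the question by changing the target over time [KV25, LPST26].

I know of no previous polynomial bound for the ball walk itself from a point in a general convex body.

### New results

Assume $x_0+rB\subset K$, start the walk at $x_0$, and put $\eta=\delta\sqrt n/r$. Assume $\eta\le1/100$. Constants $c,C$ are absolute.

**Theorem 1 (rejections).** For every $T\ge1$, the expected fraction of rejections among the first $T$ proposals is at most
$$C\eta\log^{28}(nDT/\delta).$$

In stationarity the corresponding bound is $C\eta$.

**Theorem 2 (mixing).** For all $t\ge CnD^2\delta^{-2}\log^C(nD/\delta)$,
$$\|P^t(x_0,\cdot)-\pi\|_{TV}\le C\eta\log^{28}(nD/\delta).$$
In particular, for $0<\varepsilon<1/2$ and
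$$\delta=\frac{c\,\varepsilon r}{\sqrt n\,\log^{28}(nD/(\varepsilon r))},$$
the ball walk is $\varepsilon$-close to uniform after $\widetilde O(n^2D^2/(r^2\varepsilon^2))$ steps.

If $K$ has inradius $r_0$, its centroid is at distance at least $2r_0/(n+1)$ from the boundary. So the answer to the question is yes.

The order $nD^2/\delta^2$ is optimal for the given step size (§6). For constant $\varepsilon$, the bound matches the classical warm-start bound up to logarithms. The logarithmic powers are not optimized. These are theorems about the ball walk, and I do not claim a better query complexity than that of annealed samplers.

### Method

Neal, Roberts and Yuen [NRY12] study stationary Metropolis chains for product densities on a cube. They split the chain into its jump chain and a random clock. They then show that the boundary layer, which governs the clock, reaches local equilibrium long before the chain moves appreciably. Their argument rests on independence of coordinates.

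We follow this plan in an arbitrary convex body, far from stationarity. Here local equilibrium means domination by a log-Lipschitz function of bounded mass, and §3 shows that this controls the clock. Independence is replaced by a one-step Harnack inequality whose error carries a factor $1/n$ (§4). In §5 we iterate it to construct the dominating function.

That function is a sup-convolution, as in viscosity theory. Its form is modelled on Wang's Harnack inequality [W97] and Hamilton's gradient estimate [H93].

## 2. Notation and tools

Normalize $x_0=0$ and $r=1$. Let $\gamma$ be the uniform law, or density, on $\delta B$. Each coordinate has variance $h=\delta^2/(n+2)$. For $x\in K$ put
$$\ell(x)=\gamma(K-x),\qquad \ell_2(x)=\gamma\big(\tfrac12(K-x)\big),\qquad b(x)=1-\ell_2(x).$$
By convexity, $1-\ell\le b$. The kernel $Q(x,\cdot)$ is uniform on $K\cap(x+\delta B)$, and is reversible for $\nu\propto\ell\pi$.

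We also use the log-concave probability density
$$\tilde\gamma(z)=\frac{\delta^2-|z|^2}{2h}\gamma(z),\qquad \nabla\tilde\gamma(z)=-\frac zh\gamma(z).\tag{1}$$
It is the law of $\rho Z$, where $Z\sim\gamma$ and $\rho$ is independent with density $(n+2)\rho^{n+1}$ on $[0,1]$.

Set $\Lambda=\max\{\Lambda_0,\log(nDT/\delta)\}$, where $\Lambda_0$ is a sufficiently large absolute constant. In §§3–4 the constants $c,C$ do not depend on $\Lambda_0$. Define the good set
$$G=\{x\in K:\ell_2(x)\ge e^{-3\Lambda}\}.$$
Marginals of log-concave functions are log-concave (Prékopa). Hence $\ell_2$ is log-concave and $G$ is convex. On $G$ we have $-\log\ell_2\le6\Lambda b$.

The law $\gamma$ is the projection of the uniform probability on the sphere $\Sigma$ of radius $\delta$ in $\mathbb R^{n+2}$. This sphere has Ricci curvature $n/\delta^2$. We use two standard consequences.

**Concentration.** If $F$ is $L$-Lipschitz, then $\gamma(|F-\gamma F|>u)\le2e^{-u^2/(4L^2h)}$.

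Call a quantity *negligible* if it is $O(e^{-c\Lambda^2})$. Such a quantity remains negligible after multiplication by $e^{C\Lambda}$. Call a probability measure $\mu$ *tame* if $\|d\mu/d\gamma\|_{L^2(\gamma)}\le e^{C\Lambda}$. For example, a speedy increment from a point of $G$ has a tame law. Concentration and Hölder's inequality give:

> **(C)** If $\mu$ is tame and $F$ is $L$-Lipschitz with $L\sqrt h\le1$, then the event $|F-\gamma F|>\Lambda L\sqrt h$ contributes negligibly to $\int e^{2|F-\gamma F|}d\mu$.

**Spherical Prékopa–Leindler inequality** [CMS01]. Fix $s\in(0,1)$ and measurable $F_0,F_1,F\ge0$ on $\Sigma$. Suppose that every constant-speed minimizing geodesic $(z_u)_{u\in[0,1]}$, of angle $\alpha$, satisfies
$$F(z_s)\ge e^{-ns(1-s)\alpha^2/2}F_0(z_0)^{1-s}F_1(z_1)^s.$$
Then $\int F\ge(\int F_0)^{1-s}(\int F_1)^s$.

## 3. Local equilibrium controls rejections

**Lemma 3.** Let $\mu$ be a probability density on $\mathbb R^n$ such that $\log\mu$ is $A$-Lipschitz and $A\sqrt h\le1$. Then
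$$\int_Kb\,d\mu\le A\sqrt h,\qquad \mu(K\setminus G)\le Ce^{-\Lambda}.$$

*Proof.* On a line parallel to $z$, the set $\{x\in K:x+z\notin K\}$ has length at most $|z|$. On almost every such line, the supremum of $\mu$ is at most half its total variation. Thus the set has $\mu$-measure at most $\frac12\int|z\cdot\nabla\mu|$. Averaging over $z=2Z$, $Z\sim\gamma$, proves the first bound.

Let $\xi$ be a centred Gaussian with covariance $(4e\delta^2/n)I$. Its density is at most $1/|2\delta B|$, and it is a mixture of uniform laws on centred balls. Fix $x\in K$. The components of radius at least $2\delta$ give $K-x$ mass at most $\ell_2(x)$, by convexity. The others together give it mass at most $\ell_2(x)$, by the density bound. Therefore $\mathbb P(x+\xi\in K)\le2\ell_2(x)$.

Write $\xi=\xi_1+\xi_2$ with independent, identically distributed Gaussian summands. Let $X\sim\mu$ be independent of them, and put $Y=X+\xi_1$. Let $X'$ be a conditionally independent copy of $X$ given $Y$.

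Given $Y=y$, the law of $X'$ has density $\mu(\cdot)/\mathbb E\mu(y+\xi_2)$ with respect to the law of $y+\xi_2$. By Gaussian concentration, this density has second moment at most $e^{CA^2h}\le C$. For $E=K\setminus G$, Jensen's inequality and Cauchy–Schwarz give
$$\mu(E)^2\le\mathbb P(X,X'\in E)\le C\,\mathbb P(X\in E,\ X+\xi\in K)^{1/2}\le C\big(e^{-3\Lambda}\mu(E)\big)^{1/2}.$$
This proves the second bound. ∎

**Lemma 4.** Let $A\ge n$. Suppose that $\log g$ is $A$-Lipschitz on $\mathbb R^n$ and that $g(sx)\le s^Ag(x)$ for $s\ge1$. Then there is a probability density $\mu$, with $\log\mu$ being $5A$-Lipschitz, such that $g1_K\le2(\int_Kg)\mu$.

*Proof.* The gauge $\|\cdot\|_K$ is $1$-Lipschitz because $B\subset K$. Normalize the function $g(x)\max(1,\|x\|_K)^{-4A}$. Since $\int_{sK}g\le s^{2A}\int_Kg$, its integral is
$$\int_1^\infty4As^{-4A-1}\Big(\int_{sK}g\Big)ds\le2\int_Kg.\qquad∎$$

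## 4. One step of the speedy walk

Throughout this section, assume the following.

* $x,y\in G$, $\ 0<\theta\le L^2$, and $p=\theta(x-y)$ satisfies $|p|\le L$.
* $\sigma=L\sqrt h$ lies in $[e^{-\Lambda},\Lambda^{-12}]$.
* $\chi:\mathbb R^n\to\mathbb R$ is $L$-Lipschitz, $\phi:\mathbb R^n\to[-\infty,\infty)$ is measurable, and
$$\phi(x')\le\chi(y')+\tfrac\theta2|x'-y'|^2\quad\text{for all }x',y'\in\mathbb R^n.$$

Write $\beta=b(x)+b(y)+\sigma\le3$. Negligible quantities are $O(\sigma^2\beta/n)$.

**Proposition 5.**
$$\log Qe^\phi(x)\le\log Qe^\chi(y)+\tfrac\theta2|x-y|^2+C\Lambda^5\sigma^2\beta/n.$$

*Proof.* For $s,\tau\in[0,1]$ and $\lambda\ge1/2$, put
$$K_s=K-y-s(x-y),\qquad I_\lambda(s,\tau)=\int_{\lambda K_s}e^{\tau p\cdot z}d\gamma,\qquad \tilde I(s,\tau)=\int_{K_s}e^{\tau p\cdot z}d\tilde\gamma.$$
Note that $0\in K_s$. Write $I=I_1$, $U=-\log I$, $\tilde U=-\log\tilde I$ and $\kappa=\tilde I/I$. The function $\tilde U$ is $C^1$ and convex in $s$. Let $\mu_s\propto e^{p\cdot z}1_{K_s}\gamma$ be probability measures, and put
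$$\Gamma=\log\frac{I(1,1)}{I(1,0)}-\log\frac{I(0,1)}{I(0,0)}.$$

**Step 1: basic estimates.** Log-concavity of $\ell_2$ gives $-\log\gamma(K_s/2)\le6\Lambda\beta$. Applying concentration to $p\cdot z$, we obtain $|\log I_\lambda|\le C\Lambda\beta$.

In particular, the laws proportional to $e^{\tau p\cdot z}1_{\lambda K_s}\gamma$ are tame. So (C) gives $|\partial_\tau\log I_\lambda|\le C\Lambda\sigma$.

By Prékopa's theorem, $\log I_\lambda$ is concave in $\lambda$. It is also nondecreasing. Comparing with its slope on $[1/2,1]$ gives
$$0\le\log(I_\lambda/I)\le C\Lambda\beta\min(\lambda-1,1)\qquad(\lambda\ge1).\tag2$$

The representation after (1) says that $\tilde I(s,\tau)=\mathbb E\,I_{1/\rho}(s,\rho\tau)$. Hence $|\tilde U|\le C\Lambda\beta$ and
$$\mathbb Ee^{-C\Lambda\beta(1-\rho)}\le\kappa\le\mathbb Ee^{C\Lambda\beta(1-\rho)}.\tag3$$

Finally, (1) gives $\theta h\,\partial_s\tilde I=\partial_\tau I-\tau h|p|^2\tilde I$. Equivalently,
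$$\partial_\tau U=\kappa\big(\theta h\,\partial_s\tilde U-\tau h|p|^2\big).\tag4$$

**Step 2: reduction to a coupling.** We claim that it suffices to couple $Z_0\sim\mu_0$ and $Z_1\sim\mu_1$ so that $W=Z_1-Z_0$ satisfies
$$\Gamma+0.6\,\theta\,\mathbb E|W|^2\le C\Lambda^5\sigma^2\beta/n.\tag5$$

Put
$$f_1(z)=\phi(x+z)-\tfrac\theta2|x-y|^2-p\cdot z,\qquad f_0(z)=\chi(y+z)-p\cdot z.$$
Then $f_1(z)\le f_0(z')+\frac\theta2|z-z'|^2$. In particular $f_1\le f_0$. Moreover,
$$\log Qe^\phi(x)-\log Qe^\chi(y)-\tfrac\theta2|x-y|^2=\Gamma+\log\frac{\mathbb Ee^{f_1(Z_1)}}{\mathbb Ee^{f_0(Z_0)}}.$$
Since $e^u-e^v\le e^u(u-v)$,
$$e^{f_1(Z_1)}-e^{f_0(Z_0)}\le\tfrac\theta2e^{f_0(Z_1)}|W|^2.$$

Subtract a common constant so that $\gamma f_0=0$. The function $f_0$ is $2L$-Lipschitz. By (C), $|f_0(Z_i)|\le2\Lambda\sigma$ apart from negligible contributions. Also $\theta|W|^2\le8n$. The logarithm of the ratio is therefore at most $0.6\,\theta\mathbb E|W|^2$ plus a negligible term. This proves the claim.

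**Step 3: the case $n<\Lambda^2$.** Here $|p\cdot z|\le\sigma\sqrt{n+2}\le1/2$ on $\delta B$. Both $\mu_0$ and $\mu_1$ are within $C\beta$, in total variation, of the law proportional to $e^{p\cdot z}\gamma$. A maximal coupling gives $\theta\mathbb E|W|^2\le Cn\sigma^2\beta$.

For $s\in\{0,1\}$,
$$\frac{I(s,1)}{I(s,0)}=1-\partial_\tau U(s,0)+\gamma(e^{p\cdot z}-1-p\cdot z)+O(n\sigma^2\beta),$$
and these ratios lie in $[1/2,2]$. Convexity gives $\partial_s\tilde U(1,0)\ge-C\Lambda\beta$ and $\partial_s\tilde U(0,0)\le C\Lambda\beta$. Since $\kappa\le(n+2)/2$, equation (4) yields $\Gamma\le Cn\Lambda\sigma^2\beta$. As $n\Lambda\le\Lambda^5/n$, (5) follows.

**Step 4: the drift when $n\ge\Lambda^2$.** Put
$$\Delta=\Lambda^3\beta/n,\qquad S(\tau)=\partial_s\tilde U(1,\tau)-\partial_s\tilde U(0,\tau)\ge0,\qquad \bar S=\int_0^1S.$$
The variable $1-\rho$ is stochastically dominated by an exponential variable of rate $n+2$. So (3) gives $|\log\kappa|\le C\Lambda\beta/n$. By convexity, $|\partial_s\tilde U|\le S+C\Lambda$. Thus (4) becomes
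$$\partial_\tau U=\theta h\,\partial_s\tilde U-\tau h|p|^2+O\big(\theta hS/\Lambda+\sigma^2\Delta\big).\tag6$$
Subtracting the cases $s=0$ and $s=1$, and integrating in $\tau$, gives
$$\Gamma\le-0.9\,\theta h\bar S+C\sigma^2\Delta.\tag7$$

Next let
$$J(\tau)=U(0,\tau)+U(1,\tau)-U(\tfrac14,\tau)-U(\tfrac34,\tau).$$
Convexity of $\tilde U$ and the bound $|U-\tilde U|\le C\Delta$ give $J(\tau)\le S(\tau)/4+C\Delta$. Equation (6) gives $|J'(\tau)|\le C\sigma^2(S(\tau)+\Delta)$. Hence
$$J(1)\le\int_0^1(J+|J'|)\le(\tfrac14+C\sigma^2)\bar S+C\Delta.\tag8$$

**Step 5: the coupling when $n\ge\Lambda^2$.** Lift all sets, functions and measures to $\Sigma$. Let $\mathcal W$ be the minimum of $\mathbb E\alpha^2$ over couplings of $\mu_0$ and $\mu_1$, where $\alpha$ is the angle between the two points.

Fix $s\in\{1/4,3/4\}$, so that $s(1-s)/2=3/32$. Along a minimizing geodesic with $0<\alpha\le1$,
$$z_s=\frac{\sin((1-s)\alpha)}{\sin\alpha}z_0+\frac{\sin(s\alpha)}{\sin\alpha}z_1.$$
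If $\alpha^2\le\Lambda^2/n$, the coefficients are at most $\lambda(1-s)$ and $\lambda s$, where $\lambda=1+\Lambda^2/n$. Recall that $0\in K_0\cap K_1$. So for these angles, $z_0\in K_0$ and $z_1\in K_1$ imply $z_s\in\lambda K_s$.

For every angle, the second derivative of $u\mapsto p\cdot z_u$ has absolute value at most $|p|\delta\alpha^2\le0.01\,n\alpha^2$.

Let $\psi_0,\psi_1$ be continuous with $\psi_0(z_0)+\psi_1(z_1)\le0.98\cdot\frac3{32}n\alpha^2$. The last two observations show that the spherical Prékopa–Leindler inequality applies to
$$F_0=1_{K_0}e^{p\cdot z+\psi_0/(1-s)},\quad F_1=1_{K_1}e^{p\cdot z+\psi_1/s},\quad F=e^{p\cdot z}\big(1_{\lambda K_s}+e^{-3\Lambda^2/3200}\big).$$
By (2), $\log\int F\le-U(s,1)+C\Delta$. Jensen's inequality now gives
$$\mu_0\psi_0+\mu_1\psi_1\le(1-s)U(0,1)+sU(1,1)-U(s,1)+C\Delta.$$

Take the supremum over $\psi_0,\psi_1$, using Kantorovich duality, and add the two values of $s$. The result is
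$$0.98\cdot\tfrac3{16}\,n\mathcal W\le J(1)+C\Delta.$$
Project an optimal coupling to $\mathbb R^n$. By (8),
$$\mathbb E|W|^2\le(n+2)h\mathcal W\le1.4\,h\bar S+Ch\Delta.$$
Since $0.6\cdot1.4<0.9$, this and (7) prove (5). ∎

The next proposition adds a strict gain, which will let regularity improve with time.

**Proposition 6.** There is an absolute constant $C_1$ such that, for $0<a\le1$,
$$(1+a)\log Qe^{\phi/(1+a)}(x)\le\log Qe^\chi(y)+\tfrac\theta2|x-y|^2+\frac{C_1\Lambda^5\sigma^2\beta}{n}-\frac{a\sigma^2}{\Lambda^{13}}1_{\{|p|\ge L/\Lambda\}}.$$

*Proof.* Denote the left side by $\mathcal L$. Apply Proposition 5 with $\phi,\chi,\theta$ divided by $1+a$. For every $y'$ on the segment $[y,x]\subset G$, it gives
$$\mathcal L\le(1+a)\log Qe^{\chi/(1+a)}(y')+\tfrac\theta2|x-y'|^2+\frac{C\Lambda^5\sigma^2}{n}\big(b(x)+b(y')+\sigma\big).\tag9$$
If $|p|<L/\Lambda$, take $y'=y$ and use Jensen's inequality. Otherwise, let $V$ be the variance of $\chi$ under $Q(y,\cdot)$.

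*Case 1: $V\ge\sigma^2\Lambda^{-12}$.* By (C), the function $j(u)=\log Qe^{u\chi}(y)$ satisfies $j''\ge V/2$ on $[0,1]$. Indeed, the tilt changes the density by a factor $1+O(\Lambda\sigma)$, apart from negligible contributions. Since $j(0)=0$,
$$(1+a)\,j\big(1/(1+a)\big)\le j(1)-aV/8.$$
Now take $y'=y$ in (9).

*Case 2: $V<\sigma^2\Lambda^{-12}$.* We have $|x-y|\ge1/(L\Lambda)\ge\sqrt h$. Choose $y'\in[y,x]$ with $|y'-y|=\Lambda^{-4}\sqrt h$. Then
$$\tfrac\theta2|x-y'|^2\le\tfrac\theta2|x-y|^2-\tfrac12\sigma\Lambda^{-5}.\tag{10}$$

We show that this shift changes $Q\chi$ by less than it gains. Put
$$E=K\cap(y+\delta B),\qquad E'=K\cap(y'+\delta B).$$
Let $\Phi$ be the homothety with centre $y'$ and ratio $1-3\Lambda^{-3}/(n+2)$. By (C), all but a negligible fraction of $w\in E'$ satisfy $|(w-y')\cdot(y'-y)|\le\Lambda^{-3}h$. For these points,
$$|\Phi w-y|^2\le\delta^2-3\Lambda^{-3}h+2\Lambda^{-3}h+\Lambda^{-8}h\le\delta^2,$$
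so $\Phi w\in E\cap E'$. It follows that $|E'\setminus E|\le4\Lambda^{-3}|E'|$. The same holds with $E$ and $E'$ exchanged.

On $E'\setminus E$, replace $\chi(w)$ by $\chi(\Phi w)$, at a pointwise cost of at most $3\sigma\Lambda^{-3}$. Changing variables and using Cauchy–Schwarz gives
$$Q\chi(y')-Q\chi(y)\le C\sqrt V+C\sigma\Lambda^{-6}\le C\sigma\Lambda^{-6}.$$
By Jensen's inequality and (C),
$$(1+a)\log Qe^{\chi/(1+a)}(y')\le Q\chi(y')+C\sigma^2\Lambda^2\le\log Qe^\chi(y)+C\sigma\Lambda^{-6}.$$
Insert this and (10) into (9). The net gain is at least $\frac14\sigma\Lambda^{-5}$, which is more than required. ∎

## 5. Proof of Theorem 1

We may assume $\eta\le\Lambda^{-28}$, since otherwise the theorem is trivial. Let $(\hat X_k)$ be the speedy walk from $0$. Set
$$R_k=\Lambda\delta\sqrt k,\qquad k_0=\lfloor(2\Lambda\delta)^{-2}\rfloor,\qquad N=n\Lambda.$$
For $k_0\le k\le T$, set
$$t_k=\Lambda^{-13}kh,\qquad L_k=3\sqrt{N/t_k},\qquad \sigma_k=L_k\sqrt h,\qquad \epsilon_k=C_1\Lambda^5\sigma_k^2/n.$$
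Then $\sigma_k^2=9n\Lambda^{14}/k$. Consequently,
$$e^{-\Lambda}\le\sigma_k\le9\Lambda^8\eta\le\Lambda^{-12},\qquad \sum_k\epsilon_k\le C\Lambda^{20},\qquad Te^{-\Lambda}\le\eta.\tag{11}$$

### 5.1 A killed walk

First we show that $\mathbb P(|\hat X_k|>R_k)$ is negligible. By (1), the mean increment from $x$ is $h\nabla\tilde\ell(x)/\ell(x)$, where $\tilde\ell=1_K*\tilde\gamma$. The function $\tilde\ell$ is log-concave and is maximal at $0$. So the mean increment has nonpositive inner product with $x$.

For fixed $k$, the process $j\mapsto(k\delta^2+|\hat X_j|^2)^{1/2}$ therefore has drift at most $\delta/(2\sqrt k)$. Its increments are bounded by $\delta$. Azuma's inequality proves the claim.

Now kill the walk by the following rules.

* At any time $k$, kill it if $|\hat X_k|>R_k$.
* On arrival at $x$ at a time $k+1>k_0$, kill it if $x\notin G$. Otherwise kill it with probability $1-e^{-\epsilon_kb(x)}$, using independent randomness.

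Up to time $k_0$, survivors stay in $B/2$, where no proposal is rejected. So we may assume $T>k_0$.

Write the sub-probability law of the surviving walk at time $k$ as $u_k\ell\pi$, with $u_k=0$ outside $K\cap R_kB$. We can take $u_{k_0}\le|K|\gamma^{*k_0}\le e^N$ everywhere. By reversibility, we can define the later densities pointwise by
$$u_{k+1}=1_{G\cap R_{k+1}B}\;e^{-\epsilon_kb}\,Qu_k.\tag{12}$$
In particular, $\Psi_k=2N-\log u_k$ takes values in $[N,\infty]$.

### 5.2 The envelope

Define
$$H_t(\psi,d)=\min_{a\ge1/N}\Big[(1+a)\psi+\frac{d^2}{2at}\Big],$$
$$\bar\Psi_k(y)=\min\Big\{2N,\ \inf_xH_{t_k}(\Psi_k(x),|x-y|)\Big\},\qquad g_k=e^{2N-\bar\Psi_k}\ge1.$$

Only $\psi\in[N,2N]$ matters. The minimizing $a$ is $\max\{1/N,d/\sqrt{2t\psi}\}$, and
$$\partial_dH_t=\frac d{at}\le\sqrt{2\psi/t},\quad\text{with equality if }a>1/N.\tag{13}$$
If $H_t<2N$, then $a<1$ and $d^2<2Nt$.

It follows that $\log g_k$ is $L_k$-Lipschitz and that $g_k=1$ outside $2R_kB$. Taking $x=y$ shows that $u_k\le e^2g_k$.

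Both $L_k$ and $2R_kL_k$ are at most $A=20n\Lambda^8$. Hence $x\cdot\nabla\log g_k\le A$ almost everywhere, and Lemma 4 applies to $g_k$. Put $\omega=200\Lambda^8\eta$. Lemma 3 then gives
$$\int bg_k\,d\pi\le\omega\int g_k\,d\pi,\qquad \int_{K\setminus G}g_k\,d\pi\le Ce^{-\Lambda}\int g_k\,d\pi.\tag{14}$$
Let $m_k=\int g_k\ell\,d\pi$. The first inequality implies $\int g_k\,d\pi\le2m_k$.

### 5.3 The envelope has bounded mass

**Initial mass.** Put $L'=\sqrt{2N/t_{k_0}}$. For $\psi\ge N$ we have $H_{t_{k_0}}(\psi,d)\ge\psi+L'd$.

The density $\gamma^{*k_0}$ is radial and log-concave. It is therefore a mixture of uniform laws on balls $\varrho B$, and
$$g_{k_0}(y)\le1+|K|\,\mathbb E\frac{e^{-L'(|y|-\varrho)_+}}{|\varrho B|}.$$
A log-concave density $f$ has entropy at most $n-\log\|f\|_\infty$ [BM11]. Together with the entropy power inequality, this gives
$$(\mathbb E\varrho^{-n})^{1/n}=\big(|B|\gamma^{*k_0}(0)\big)^{1/n}\le\frac e{\delta\sqrt{k_0}}.$$
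Since $L'\delta\sqrt{k_0}\ge n\Lambda^7$, Minkowski's inequality yields
$$m_{k_0}\le1+\int_0^\infty e^{-s}\,\mathbb E\Big(1+\frac s{L'\varrho}\Big)^nds\le3.$$

**Propagation.** We claim that, for $y\in G$ and $k_0\le k<T$,
$$g_{k+1}(y)\le\exp\Big(\epsilon_k\big(b(y)+\sigma_k\big)+\frac5{\Lambda^2k}\Big)Qg_k(y).\tag{15}$$

This is clear if $g_{k+1}(y)=1$. Otherwise, consider any $x$ with $H_{t_{k+1}}(\Psi_{k+1}(x),|x-y|)<2N$, and let $a<1$ be its minimizer. By (12), $x\in G$. We apply Proposition 6 with
$$\phi=-(1+a)\Psi_k,\qquad\chi=-\bar\Psi_k,\qquad\theta=\frac1{at_k},\qquad L=L_k.$$
The required inequality between $\phi$ and $\chi$ holds by the definition of $\bar\Psi_k$. Also $\theta\le N/t_k\le L_k^2$. By (13), $|p|\le L_k$, and $|p|\ge L_k/\Lambda$ unless $a=1/N$.

Changing $t_k$ to $t_{k+1}$ in the quadratic penalty costs
$$\frac{|x-y|^2}{2a}\Big(\frac1{t_k}-\frac1{t_{k+1}}\Big)\le\frac{ah|p|^2}{2\Lambda^{13}}.$$
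If $|p|\ge L_k/\Lambda$, the gain in Proposition 6 covers this cost. Otherwise $a=1/N$, and the cost is at most $5/(\Lambda^2k)$. The killing factor in (12) covers the error term $\epsilon_kb(x)$. Thus
$$-H_{t_{k+1}}(\Psi_{k+1}(x),|x-y|)\le\log Qe^{-\bar\Psi_k}(y)+\epsilon_k\big(b(y)+\sigma_k\big)+\frac5{\Lambda^2k}.$$
Taking the supremum over $x$ proves (15).

Multiply (15) by $e^{-\epsilon_kb}$ and integrate over $G$ against the $Q$-invariant measure $\ell\pi$. By (14),
$$\big(1-2\epsilon_k\omega-Ce^{-\Lambda}\big)m_{k+1}\le\exp\Big(\epsilon_k\sigma_k+\frac5{\Lambda^2k}\Big)m_k.$$
Each error is small, and by (11) their sum is $O(1+\Lambda^{28}\eta)=O(1)$. Therefore
$$\int g_k\,d\pi\le C\qquad(k_0\le k\le T).\tag{16}$$

### 5.4 Counting rejections

Let $\mu_k$ be the density that Lemma 4 associates with $g_k$. Before the killing at time $k+1$, the arrival point has Lebesgue density $(u_k*\gamma)/|K|$ on $K$. By (16), this is at most $C\mu_k*\gamma$.

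The function $\log(\mu_k*\gamma)$ is again $5A$-Lipschitz. By Lemma 3, the second killing rule removes mass at most $C(\epsilon_k\omega+e^{-\Lambda})$ at this step. The first rule removes negligible mass. By (11),
$$\mathbb P(\text{killed by time }T)\le C\Lambda^{28}\eta.$$

Given the speedy path, the expected number of rejections at $\hat X_k$ is $1/\ell(\hat X_k)-1$. On survival this is zero for $k\le k_0$. For larger $k$, its expectation on survival is
$$\int(1-\ell)u_k\,d\pi\le e^2\int bg_k\,d\pi\le C\omega.$$

The first $T$ proposals are all made from points among $\hat X_0,\dots,\hat X_{T-1}$. If the walk is killed, bound the number of rejected proposals by $T$. The expected number is then at most $C\omega T+C\Lambda^{28}\eta T$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We use two further published results.

**Speedy mixing** [KLM06]. For $\eta\le1/100$, there is an integer $m\le CnD^2\delta^{-2}\log^C(nD/\delta)$ such that $\bar Q=\frac1m\sum_{j<m}Q^j$ satisfies
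$$\sup_x\|\bar Q(x,\cdot)-\nu\|_{TV}\le\tfrac14.$$
This is their bound for accepted steps, in time-averaged form. The stopping-rule and time-averaged mixing times agree up to constants [ALW97].

**Maximal inequality** [S66]. For a reversible Markov operator $P$ and $1<q<\infty$,
$$\Big\|\sup_j|P^{2j}f|\Big\|_q\le\frac q{q-1}\|f\|_q.$$
Its use in mixing arguments follows Basu, Hermon and Peres [BHP17].

**Decay of bounded functions.** The kernel $\bar Q^i$ is uniformly within $2^{-i}$ of $\nu$. By reversibility, $\bar Q$ has norm at most $1/2$ on the mean-zero functions in $L^2(\nu)$. Hence $Q$ has spectral gap at least $1/m$.

Lemmas 3 and 4, with $g=1$ and $A=n$, give
$$\|\nu-\pi\|_{TV}\le\int(1-\ell)\,d\pi\le10\eta.$$
The Dirichlet form of $P$ under $\pi$ equals that of $Q$ under $\ell\pi$. So, if $\pi f=0$ and $|f|\le2$,
$$\|f\|_{L^2(\pi)}^2\le\int(f-\nu f)^2\ell\,d\pi+C\eta\le m\langle f,(I-P)f\rangle_\pi+C\eta.$$

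The Fourier transform of $\gamma$ is an average of values of $\sin u/u$, so it exceeds $-1/2$. The holding part of $P$ is nonnegative. Thus $P\succeq-\frac12I$, and $I-P^2\succeq\frac12(I-P)$. Iterating the last display gives
$$\|P^sf\|_2^2\le C\eta,\qquad s=\lceil Cm\log(1/\eta)\rceil.$$
For $|g|\le1$ we have $\langle P^{2s}f,g\rangle=\langle P^sf,P^s(g-\pi g)\rangle$. Therefore $\|P^{2s}f\|_1\le C\eta$.

Now take $f=1_E-\pi(E)$ for a measurable set $E$, and put $f^*=\sup_{j\ge2s}|P^jf|$. Apply the maximal inequality to even and odd times, with $q=1+1/\log(1/\eta)$. This gives
$$\pi f^*\le C\eta\log(1/\eta).\tag{17}$$

**Returning to the ball walk's clock.** Let $i=\lceil\log_2(1/\eta)\rceil$. Independently of the walk, let $\Theta$ be a sum of $i$ independent uniform variables on $\{0,\dots,m-1\}$. Let $\zeta$ be the time of the $\Theta$-th accepted move of the ball walk $(X_t)$.

The law of $X_\zeta$ is $\bar Q^i(0,\cdot)$, which is within $C\eta$ of $\pi$. If $\zeta>2im$, at least half of the first $2im$ proposals were rejected. By Theorem 1,
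$$\mathbb P(\zeta>2im)\le C\eta\log^{28}(nD/\delta).$$
For $t\ge2im+2s$, the strong Markov property and (17) give
$$|\mathbb P(X_t\in E)-\pi(E)|\le\mathbb P(\zeta>2im)+\mathbb Ef^*(X_\zeta)\le C\eta\log^{28}(nD/\delta).$$
This proves the first assertion. Substituting the stated $\delta$, with $c$ small enough, proves the second. ∎

**Sharpness.** Take $K=[-R,R]\times B^{n-1}$ with $R\ge1$, and start at the centre. The drift of the first coordinate points towards $0$, so $\mathbb EX_{t,1}^2\le th$. Since $\pi(|x_1|\ge R/2)=1/2$, reaching total variation distance $1/4$ requires
$$t\ge R^2/(16h)=\Omega(nD^2/\delta^2).$$

## References

* [ALW97] D. Aldous, L. Lovász, P. Winkler, Mixing times for uniformly ergodic Markov chains, *Stochastic Process. Appl.* 71 (1997).
* [BHP17] R. Basu, J. Hermon, Y. Peres, Characterization of cutoff for reversible Markov chains, *Ann. Probab.* 45 (2017).
* [BM11] S. Bobkov, M. Madiman, The entropy per coordinate of a random vector is highly constrained under convexity conditions, *IEEE Trans. Inform. Theory* 57 (2011).
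* [CMS01] D. Cordero-Erausquin, R. McCann, M. Schmuckenschläger, A Riemannian interpolation inequality à la Borell, Brascamp and Lieb, *Invent. Math.* 146 (2001).
* [H93] R. Hamilton, A matrix Harnack estimate for the heat equation, *Comm. Anal. Geom.* 1 (1993).
* [KLM06] R. Kannan, L. Lovász, R. Montenegro, Blocking conductance and mixing in random walks, *Combin. Probab. Comput.* 15 (2006).
* [KLS97] R. Kannan, L. Lovász, M. Simonovits, Random walks and an $O^*(n^5)$ volume algorithm for convex bodies, *Random Structures Algorithms* 11 (1997).
* [KV25] Y. Kook, S. Vempala, Faster logconcave sampling from a cold start in high dimension, arXiv:2505.01937.
* [KV26] Y. Kook, S. Vempala, Spectral gaps of hit-and-run and coordinate hit-and-run, arXiv:2608.16878.
* [LPST26] Y. P. Liu, R. Peng, A. Stepin, C. Tang, Near-optimal oracle bounds for isotropic rounding, arXiv:2610.06706.
* [LS93] L. Lovász, M. Simonovits, Random walks in a convex body and an improved volume algorithm, *Random Structures Algorithms* 4 (1993).
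* [LV03] L. Lovász, S. Vempala, Where to start a geometric random walk?, MSR-TR-2003-30.
* [LV06] L. Lovász, S. Vempala, Hit-and-run from a corner, *SIAM J. Comput.* 35 (2006).
* [LV18] Y. T. Lee, S. Vempala, Stochastic localization + Stieltjes barrier = tight bound for log-Sobolev, arXiv:1712.01791.
* [NRS22] H. Narayanan, A. Rajaraman, P. Srivastava, Sampling from convex sets with a cold start using multiscale decompositions, arXiv:2211.04439.
* [NRY12] P. Neal, G. Roberts, W. K. Yuen, Optimal scaling of random walk Metropolis algorithms with discontinuous target densities, *Ann. Appl. Probab.* 22 (2012).
* [S66] N. Starr, Operator limit theorems, *Trans. Amer. Math. Soc.* 121 (1966).
* [V05] S. Vempala, Geometric random walks: a survey, *MSRI Publications* 52 (2005).
* [W97] F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, *Probab. Theory Related Fields* 109 (1997).
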